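\documentclass[a4paper]{amsart}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\bu}{{\,\bullet\,}}
\newcommand{\mot}[1]{\begin{tikzpicture}[scale=.42,baseline=-.6ex]
\draw (-.5,.5)--(0,0)--(-.5,-.5) (0,0)--(1,0) (1.5,.5)--(1,0)--(1.5,-.5);
#1\end{tikzpicture}}
\newcommand{\dt}[1]{\fill (#1) circle (.15);}
\newcommand{\br}[1]{\draw[very thick] (#1,-.35)--(#1,.35);}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{The Ten Motifs of Lines on Tropical Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical cubic surfaces, tropical lines, motifs}

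\begin{document}

\begin{abstract}
Panizzut and Vigeland proved that a non-degenerate tropical line on a general smooth tropical cubic surface is in one of ten combinatorial positions, called motifs. We give a short, self-contained proof. The marked points of the line carry positive weights which add up to three, and generality gives one inequality at each of its two vertices. From these facts we read off the ten motifs, their dual complexes, and the division into isolated lines and families. We also exhibit a line of each motif.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cayley and Salmon, there are $27$ lines on every smooth complex cubic surface. The tropical statement fails: Vigeland \cite{Vig} found smooth tropical cubic surfaces with infinitely many tropical lines. This raised the problem of describing how a tropical line can lie on such a surface.

Vigeland listed nine positions in 2007, in the first version of \cite{PV}. A tenth appeared in a computation of Hampe and Joswig \cite[Section 6.2]{HJ}. Panizzut and Vigeland \cite{PV} then completed the classification, and their list became the basis of the census by Joswig, Panizzut and Sturmfels \cite{JPS}. We give a new proof of their main theorem.

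\begin{theorem}[Panizzut--Vigeland]\label{theo:main}
Let $L$ be a non-degenerate tropical line on a general smooth tropical cubic surface $X$. Then the motif of $L$ is one of the ten in Table \ref{tab:motifs}. Moreover,
\begin{itemize}
\item if the motif is one of \emph{3A}, \dots, \emph{3H}, then $L$ is isolated;
\item if the motif is \emph{3I} or \emph{3J}, then $L$ moves in a two-point family on $X$.
\end{itemize}
\end{theorem}

The proof in \cite{PV} treats all degrees together. It draws up a table of more than thirty candidates, using several generality arguments to build and prune it. It then finds the degrees in which the twenty survivors can occur, by a case analysis of half lines. Uniqueness of the isolated lines is deduced from \cite[Proposition 8.3]{Vig}.

Our proof starts from the degree and needs no table of candidates. The marks of $L$ have positive weights with sum three (Lemmas \ref{lem:local} and \ref{lem:sum}), so there are at most three marks. A single generality condition limits how many of them lie around one vertex (Lemma \ref{lem:rule}). Once we exclude that both vertices of $L$ are vertices of $X$, the ten motifs are what remains. Only the duality between a tropical surface and its subdivision is assumed. Section \ref{sec:ex}, which is not needed for the theorem, shows that all ten motifs occur.

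Several ingredients are known. The weights are the multiplicities of the stable intersection of $L$ with $X$, and their sum is an instance of the tropical B\'ezout theorem \cite{AR}. Such local degrees have been applied to lines on surfaces by Brugall\'e and Shaw \cite{BS}, for lifting problems, and by Gathmann and Ochse \cite{GO}, for dimension counts in moduli spaces. The local shapes in Lemma \ref{lem:local} are those of \cite[Lemmas 6.2 and 6.4]{Vig}, which we reprove. Arguing by divisibility of volumes, and turning an overdetermined system into a relation among the coefficients, are ideas from \cite{PV}. Forests in the dual subdivision appear in Mikhalkin's treatment of points in general position \cite{Mik}. Our contribution is to derive the classification from the weights and Lemma \ref{lem:rule}.

\section{Tropical cubic surfaces and tropical lines}

We refer to \cite[Sections 3.1 and 4.5]{MS} for background, and we use homogeneous coordinates. Let
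\[3\Delta_3=\{x\in\rr^4_{\geq0}: x_0+x_1+x_2+x_3=3\},\]
and let $F_i$ be its facet $x_i=0$. We identify $\rr^3$ with $\rr^4/\rr(1,1,1,1)$ and write $\omega_i$ for the class of the unit vector $e_i$. For a non-empty proper subset $I$ of $\{0,1,2,3\}$, put $x_I=\sum_{i\in I}x_i$ and $\omega_I=\sum_{i\in I}\omega_i$.

A vector $c\in\rr^{20}$ assigns a coefficient $c_A$ to each lattice point $A$ of $3\Delta_3$. The \emph{term} of $A$ at a point $p$ is $c_A+A\cdot p$; differences of terms do not depend on the representative of $p$. Let $\sigma(p)$ be the convex hull of the lattice points whose terms at $p$ are smallest. These polytopes form a regular subdivision $\ks$ of $3\Delta_3$, and the \emph{tropical cubic surface} of $c$ is
\[X=\{p\in\rr^3:\dim\sigma(p)\geq1\}.\]
The smallest cell of $X$ containing $p$ is dual to $\sigma(p)$ and has dimension $3-\dim\sigma(p)$.

The surface is \emph{smooth} if $\ks$ is a unimodular triangulation, that is, if its maximal cells are tetrahedra of lattice volume one. We assume this until the end of Section \ref{sec:class}. No function $x_I$ is then constant modulo an integer $m\geq2$ on the vertices of a tetrahedron of $\ks$, since $m$ would divide the volume. A property holds for \emph{general} smooth surfaces if, for each $\ks$, it holds on a dense open subset of the open cone of vectors $c$ inducing $\ks$.

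Let $\mu_I(p)$ be the minimum of $x_I$ on $\sigma(p)$, and let $\sigma_I(p)$ be the face where it is attained. Moving from $p$ to $p+t\omega_I$ adds $t\,x_I(A)$ to the term of $A$. Hence
\begin{equation}\label{eq:move}
\sigma(p+t\omega_I)=\sigma_I(p)\qquad\text{for small }t>0.
\end{equation}

Let $\{i,j,k,l\}=\{0,1,2,3\}$. A \emph{non-degenerate tropical line} $L$ of type $ij|kl$ has two vertices $u$ and $v=u+t\omega_{kl}$, with $t>0$, and five edges. These are the \emph{bounded edge} $uv$, the rays from $u$ in the directions $\omega_i,\omega_j$, and the rays from $v$ in the directions $\omega_k,\omega_l$. We name a ray by its index. A vertex together with its two rays is a \emph{fork}.

The lines of one type form an open subset of the space of tropical lines, with coordinates $(u,t)\in\rr^3\times\rr_{>0}$. A line $L\sub X$ is \emph{isolated} if it is an isolated point of the set of lines on $X$. A \emph{two-point family} is an infinite set of lines with two points in common.

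\section{Motifs and weights}

Let $L\sub X$ be non-degenerate. Following \cite{PV}, we \emph{mark} finitely many points of $L$. A vertex $p$ of $L$ is a \emph{bar} if $\sigma(p)$ is a triangle, and a \emph{vertex-dot} if $\sigma(p)$ is a tetrahedron. Any other point of $L$ is an \emph{edge-dot} if $\sigma$ is not constant on $L$ near that point; these are the trespassing points of \cite{PV}. A \emph{dot} is a vertex-dot or an edge-dot. The \emph{motif} of $L$ consists of the marked tree, called the primal motif, and the complex formed by the cells $\sigma(p)$ for $p\in L$, called the dual motif.

Table \ref{tab:motifs} shows the ten motifs, with the names and letters of \cite{PV}. For each edge of $L$ it lists the successive values of $\sigma$, outwards along the rays and from $u$ to $v$ along the bounded edge. An entry $CD\bu EF$ indicates an edge-dot with tetrahedron $CDEF$. A star stands for a face of $ABCD$ of positive dimension. Letters which do not belong to a common simplex may denote the same lattice point. The following conditions are part of the table:
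\begin{itemize}
\item the last cell on ray $s$ lies in $F_s$, and the preceding cell, if any, lies in the plane $x_s=1$;
\item on a cell of the bounded edge, $x_i+x_j$ is equal to the subscript.
\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccccccccc}
\toprule
\multicolumn{2}{c}{Motif}&$\sigma(u)$&$\sigma(v)$&ray $i$&ray $j$&bounded edge&ray $k$&ray $l$\\
\midrule
3A&\mot{\br{0}\br{1}\dt{1.33,.33}}&$ABD$&$ACD$&$AB$&$BD$&$AD_1$&$AC$&$CD\bu EF$\\
3B&\mot{\br{0}\br{1}\dt{.5,0}}&$ABC$&$DEF$&$AB$&$AC$&$BC_1\bu DE_2$&$DF$&$EF$\\
3C&\mot{\br{0}\dt{.5,0}\dt{1.33,.33}}&$ABC$&$DE$&$AB$&$AC$&$BC_1\bu DE_2$&$DE$&$DE\bu FG$\\
3D&\mot{\br{0}\dt{-.33,.33}\dt{1.33,.33}}&$CDE$&$DE$&$CE$&$CD\bu AB$&$DE_2$&$DE$&$DE\bu FG$\\
3E&\mot{\br{0}\dt{1.33,-.33}\dt{1.33,.33}}&$ABC$&$BC$&$AB$&$AC$&$BC_1$&$BC\bu DE$&$BC\bu FG$\\
3F&\mot{\dt{-.33,.33}\dt{.5,0}\dt{1.33,.33}}&$CD$&$EF$&$CD$&$CD\bu AB$&$CD_1\bu EF_2$&$EF$&$EF\bu GH$\\
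3G&\mot{\dt{0,0}\dt{1.33,.33}}&$ABCD$&$CD$&$*$&$*$&$CD_2$&$CD$&$CD\bu EF$\\
3H&\mot{\dt{0,0}\br{1}}&$ABCD$&$CDE$&$*$&$*$&$CD_2$&$CE$&$DE$\\
\midrule
3I&\mot{\dt{0,0}}&$ABCD$&$CD$&$*$&$*$&$CD_3$&$CD$&$CD$\\
3J&\mot{\br{0}\dt{-.33,.33}\dt{-.33,-.33}}&$ADE$&$DE$&$AE\bu BC$&$AD\bu BC$&$DE_3$&$DE$&$DE$\\
\bottomrule
\end{tabular}
\medskip
\caption{The ten motifs, up to relabelling. In the pictures $u$ is on the left, and $j,l$ are the upper rays. In 3J the two tetrahedra share the triangle $ABC$, so the two dots are adjacent vertices of $X$.}\label{tab:motifs}
\end{table}

Removing a point $p$ from $L$ leaves two or three components, the \emph{branches} at $p$. We label each branch by the set $I$ of rays whose ends it contains. These sets partition $\{0,1,2,3\}$, and the branch $I$ leaves $p$ in the direction $\omega_I$. Since $L\sub X$, each face $\sigma_I(p)$ has at least two vertices, by \eqref{eq:move}. The \emph{weight} of $p$ is the integer
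\begin{equation}\label{eq:weight}
m(p)=3-\sum_I\mu_I(p)=\sum_I\big(x_I(A)-\mu_I(p)\big),
\end{equation}
where $I$ runs over the branches at $p$, and $A$ is any vertex of $\sigma(p)$. The summands on the right are non-negative. So if $m(p)=0$, then all the faces $\sigma_I(p)$ are equal to $\sigma(p)$. Otherwise $m(p)>0$, and no vertex lies in all of them.

\begin{lemma}\label{lem:local}
A point $p\in L$ is marked if and only if $m(p)>0$. Moreover:
\begin{enumerate}[a)]
\item If $p$ is an unmarked vertex with rays $i,j$, then $\sigma(p)$ is an edge parallel to $e_k-e_l$.
\item If $p$ is an edge-dot, then $\sigma(p)$ is a tetrahedron, the faces $\sigma_I(p)$ are opposite edges, and $m(p)=1$.
\item If $p$ is a bar, then the faces $\sigma_I(p)$ are the three sides of $\sigma(p)$, and $m(p)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m(p)$. Suppose first that $p$ is not a vertex of $L$. By \eqref{eq:move}, it is marked exactly when $m>0$. In that case the two faces are disjoint, so they are opposite edges of a tetrahedron. By \eqref{eq:weight}, the function $x_I-\mu_I(p)$ is $0$ on one of them and $m$ on the other. Unimodularity gives $m=1$.

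Now let $p$ be a vertex with rays $i,j$. If $\sigma(p)$ is an edge, then all three faces equal it, so $m=0$. Conversely, if $m=0$, then $x_i$ and $x_j$ are constant on $\sigma(p)$, which is therefore an edge parallel to $e_k-e_l$. If $\sigma(p)$ is a triangle, the three faces have no common vertex, so they are its three sides. By \eqref{eq:weight}, two of its edge vectors have the form $(m,0,a)$ and $(0,m,b)$ in the lattice coordinates $(x_i,x_j,x_k)$. Thus $m$ divides the volume of any tetrahedron of $\ks$ containing $\sigma(p)$, and $m=1$.
\end{proof}

\begin{lemma}\label{lem:sum}
The weights on the branch $I$ at $p$ add up to $\mu_I(p)$. In particular, the weights on $L$ add up to three.
\end{lemma}

\begin{proof}
Cut $L$ at its vertices and marks, so that $\sigma$ is constant on each open piece. We use induction on the number of cut points in the branch. If there are none, the branch is the end of a ray $s$. Far out on this ray the smallest terms have $x_s=0$, so $\mu_I(p)=0$. Otherwise let $q$ be the first cut point, and let $I^c$ be the complement of $I$. The cell between $p$ and $q$ is $\sigma_I(p)=\sigma_{I^c}(q)$. Hence
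\[\mu_I(p)=3-\mu_{I^c}(q)=m(q)+\sum_J\mu_J(q),\]
where $J$ runs over the branches at $q$ not containing $p$. This completes the induction. The last assertion follows from \eqref{eq:weight}.
\end{proof}

\section{Preliminary results on general surfaces}

A pair of distinct lattice points $A,B$ of $3\Delta_3$ is \emph{tied} at $p$ if their terms at $p$ are equal, whether or not they are smallest. We view a list of pairs as a graph on the lattice points, in which a repeated pair counts as a cycle. The next lemma is the only generality condition we need.

\begin{lemma}\label{lem:forest}
For general $c$, whenever pairs $A_1B_1,\dots,A_nB_n$ form a forest and are tied at a common point, the vectors $A_r-B_r$ are linearly independent. In particular, $n\leq3$.
\end{lemma}

\begin{proof}
For each of the finitely many forests with dependent vectors, fix a non-trivial relation $\sum\lambda_r(A_r-B_r)=0$. If its pairs are tied at a common point, then $\sum\lambda_r(c_{A_r}-c_{B_r})=0$. This equation in $c$ is non-trivial, because the pairs with $\lambda_r\neq0$ form a forest, which has a leaf. So it suffices that $c$ avoid finitely many hyperplanes.
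\end{proof}

In this section and the next, $c$ is as in Lemma \ref{lem:forest}. Let $q\neq u$ be a dot on one of the three closed edges of $L$ at $u$, and let $I$ be the branch at $q$ containing $u$. We say that $u$ \emph{sees} $q$ if $m(q)=1$ and $\sigma_I(q)$ is an edge. By Lemma \ref{lem:local}, the vertex $u$ sees every edge-dot on its three edges. It may also see $v$. This definition and the two lemmas below apply to $v$ in the same way.

Suppose that $u$ sees $q$. The two vertices of $\sigma_I(q)$ form the \emph{near pair} of $q$, and the other two vertices of $\sigma(q)$ form its \emph{far pair}. By \eqref{eq:weight},
\begin{equation}\label{eq:levels}
x_I=\mu_I(q)\ \text{ on the near pair},\qquad x_I=\mu_I(q)+1\ \text{ on the far pair}.
\end{equation}
Since $u=q+t\omega_I$ with $t>0$, \emph{both pairs are tied at $u$}. The terms of the far pair at $u$ are larger than those of the near pair, so \emph{the far pair is disjoint from $\sigma(u)$}.

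\begin{lemma}\label{lem:one}
The vertex $u$ sees at most one dot on each of its edges.
\end{lemma}

\begin{proof}
Suppose that $u$ sees $q$ and $q'$, with $q$ between $u$ and $q'$. Then $\mu_I(q')>\mu_I(q)$ by Lemma \ref{lem:sum}. By \eqref{eq:levels}, the two pairs of $q$ and the far pair of $q'$ lie in three distinct parallel planes $x_I=\text{const}$. So they form a forest, and their three vectors are linearly dependent. They are all tied at $u$, contradicting Lemma \ref{lem:forest}.
\end{proof}

\begin{lemma}\label{lem:rule}
Let $n(u)$ be the number of dots seen by $u$. Unless $L$ has motif \emph{3J},
\[\dim\sigma(u)+n(u)\leq3.\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails, and select $4-\dim\sigma(u)$ dots seen by $u$. They lie on different edges, by Lemma \ref{lem:one}. Their far pairs and a spanning tree of $\sigma(u)$ make four pairs tied at $u$. By Lemma \ref{lem:forest}, these contain a cycle. The far pairs are disjoint from $\sigma(u)$, so the cycle consists of far pairs.

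In particular, at least two dots were selected. So either $u$ is a bar and there are two, or $u$ is unmarked and there are three. In both cases the total weight is used up, and $L$ has no further marks. For each selected dot $q$ we get $\mu_I(q)=2$ from Lemma \ref{lem:sum}, so $x_I=3$ on its far pair. That is, the far pair lies in $F_i$, in $F_j$ or in $F_k\cap F_l$, according as $q$ lies on ray $i$, on ray $j$ or on the bounded edge.

The segment $F_k\cap F_l$ has lattice length three, so it is not an edge of $\ks$. A far pair contained in it therefore has a member outside $F_i\cup F_j$, and cannot be on the cycle. Hence the rays $i$ and $j$ carry dots with the same far pair $BC\sub F_i\cap F_j$, which is parallel to $e_k-e_l$. If $u$ were unmarked, the near pair of these dots would span $\sigma(u)$, which is also parallel to $e_k-e_l$ by Lemma \ref{lem:local}. But opposite edges of a tetrahedron are not parallel. So $u$ is a bar, and the motif is 3J.
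\end{proof}

\section{The classification}\label{sec:class}

One configuration has to be excluded separately.

\begin{lemma}\label{lem:twodots}
The vertices $u$ and $v$ are not both dots.
\end{lemma}

\begin{proof}
Suppose that they are. By Lemma \ref{lem:rule}, neither sees a dot. So there are no edge-dots, and we may assume that $m(u)=2$ and $m(v)=1$. As $u$ does not see $v$, the cell along the bounded edge is a triangle $ABC$. Write $\sigma(u)=ABCD$.

The maximum of $x_i+x_j$ on $\sigma(u)$ is attained on $\sigma_{kl}(u)=ABC$, and it equals $2$ by Lemma \ref{lem:sum}. Unimodularity gives $x_i+x_j=1$ at $D$, say $x_j(D)=1$. Since the rays at $u$ carry no edge-dots, each of $x_i$ and $x_j$ vanishes at two vertices of $\sigma(u)$. The zeros of $x_j$ are among $A,B,C$, so $x_i=2$ there. Thus the four values of $x_i$ are $2,2,0,0$, contradicting unimodularity.
\end{proof}

\begin{proposition}\label{prop:list}
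The motif of $L$ appears in Table \ref{tab:motifs}.
\end{proposition}

\begin{proof}
Assume that the motif is not 3J, so that the inequality of Lemma \ref{lem:rule} holds at both vertices.

\smallskip
\noindent\emph{Case 1: one vertex, say $u$, is a dot.} Then $u$ sees no dot, so all other marks lie on the fork at $v$. As $v$ is not a dot, these marks have weight one, and $\sigma_{ij}(v)$ is an edge, by Lemma \ref{lem:local}. There are at most two of them. If there were two, then $m(u)=1$, so $v$ would see $u$, and $\dim\sigma(v)+n(v)$ would be $4$. Hence the fork at $v$ carries just one edge-dot (3G), just a bar (3H), or no mark (3I).

\smallskip
\noindent\emph{Case 2: neither vertex is a dot.} Then there are exactly three marks. If the fork at $v$ had none, we would have $\dim\sigma(u)+n(u)=4$. By symmetry, each fork carries a mark.

If the bounded edge has an edge-dot, then each fork has exactly one mark. These are two bars (3B), a bar and a dot (3C), or two dots (3F).

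Otherwise one fork has one mark and the other has two. As no ray has two dots, the possibilities are as follows.
\[
\begin{array}{c|cc}
&\text{a bar and a dot}&\text{a dot on each ray}\\ \hline
\text{a bar}&\text{3A}&\text{3E}\\
\text{a dot}&\text{3D}&\text{impossible}
\end{array}
\]
In the last entry the closed bounded edge would have no mark. Then $\sigma(u)=\sigma(v)$ would be parallel to both $e_k-e_l$ and $e_i-e_j$, by Lemma \ref{lem:local}\,a).

\smallskip
In all ten cases Lemma \ref{lem:local} gives the cells in the table: the three edges at a bar start with the three sides of its triangle, and at an edge-dot $\sigma$ passes to the opposite edge of a tetrahedron. The coincidence of the two far pairs in 3J was shown in Lemma \ref{lem:rule}. The values of $x_s$ on ray $s$, and of $x_i+x_j$ on the bounded edge, are given by Lemma \ref{lem:sum}.
\end{proof}

It remains to decide which lines can move.

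\begin{proof}[Proof of Theorem \ref{theo:main}]
The first assertion is Proposition \ref{prop:list}. Fix the indices $i,j,k,l$, a row of Table \ref{tab:motifs}, and the lattice points $A,B,\dots$. There are finitely many such choices. For a line with these data, the marks restrict the vertices as follows.
\begin{itemize}
\item A vertex-dot is a known vertex of $X$.
\item An edge-dot confines its edge to a known straight line.
\item A bar lies on a known edge of $X$. By Lemma \ref{lem:local}\,c), that edge is parallel to none of the three edges of $L$ at the bar.
\end{itemize}
In every row, one vertex is a dot or is confined to two non-parallel straight lines: take $v$ in 3A and 3E, and $u$ otherwise. This vertex is determined. The other vertex then lies on a known straight line of direction $\omega_{kl}$, so any mark on its fork determines it too. There is such a mark in each of 3A, \dots, 3H. Hence $X$ contains only finitely many lines with these motifs.

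In 3I and 3J the cell along the bounded edge is an edge contained in $F_k\cap F_l$. Moving in the direction $\omega_k$ or $\omega_l$ keeps its two terms fixed and decreases no term, so it does not change $\sigma$. Therefore, for every $t>0$, the line $L_t$ with vertices $u$ and $u+t\omega_{kl}$ lies on $X$ and has the same motif. These lines share the fork at $u$, so they form a two-point family. As $u$ is determined by the data, there are finitely many such families. Each is closed in the space of non-degenerate lines. The finitely many remaining lines, those with motifs 3A, \dots, 3H, are therefore isolated.
\end{proof}

\section{Two examples}\label{sec:ex}

The list cannot be shortened by strengthening the generality condition.

\begin{proposition}
Each of the ten motifs occurs on a non-empty open set of smooth tropical cubic surfaces.
\end{proposition}

\begin{proof}
Number the lattice points $0,\dots,19$ in the lexicographic order of $(x_1,x_2,x_3)$. By \cite[Example 2.1]{JPS}, the vector
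\[c=(44,0,1,15,19,0,9,2,4,0,38,0,15,16,4,1,33,16,14,29)\]
induces a unimodular triangulation. Up to symmetry it is the triangulation of Hampe and Joswig. Our second vector is built in layers, as in \cite[Section 4]{Vig}. For large $M$, put
\[c'_x=x_0^2+x_1^2+x_2^2+(1-x_3)(3x_1+x_2)+M(x_3-1)(x_3-2).\]
Every cell of its subdivision lies between consecutive lattice planes $x_3=\text{const}$. These planes carry the standard triangulation, with edge vectors $e_r-e_s$ for $r,s\leq2$. In a triangulation refining this subdivision, a tetrahedron is either a pyramid of height one over a unimodular triangle, or the convex hull of two non-parallel such edges in consecutive planes. Both have volume one. So general vectors near $c'$ define smooth surfaces.

Table \ref{tab:ex} gives a line of each motif. To check a row, it is enough to evaluate the terms at the listed points. Indeed, if $\sigma(p)$ meets $\sigma(q)$, then $\sigma$ equals their intersection on the open segment $pq$. If $\sigma(p)$ meets $F_s$, then $\sigma$ equals $\sigma(p)\cap F_s$ on the open ray from $p$ in the direction $\omega_s$.

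\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{ccllll}
\toprule
Motif&$ij|kl$&$u$&$v$&edge-dots&$A,B,C,\dots$\\
\midrule
3A&$32|01$&$(-12,3,5)$&$(-12,1,3)$&$(0,1,3)$&$18,19,15,11,1,9$\\
3B&$01|23$&$(1,2,18)$&$(1,16,32)$&$(1,14,30)$&$9,15,7,1,18,19$\\
3D&$01|23$&$-(16,4,14)$&$-(16,1,11)$&$-(13,4,14)$, $-(16,1,3)$&$2,3,14,11,17,18,19$\\
3F&$01|23$&$-(16,5,8)$&$-(16,1,4)$&$-(6,5,8)$, $-(16,4,7)$, $-(16,1,3)$&$2,9,14,15,11,17,18,19$\\
3G&$13|20$&$-(4,3,5)$&$-(12,3,13)$&$-(13,4,14)$&$9,15,2,11,3,14$\\
3H&$01|23$&$(1,14,30)$&$(1,16,32)$&&$7,15,1,18,19$\\
3I&$12|03$&$(0,1,3)$&$(-1,0,3)$&&$1,11,9,15$\\
3J&$03|12$&$(0,1,-1)$&$(1,2,-1)$&$-(4,3,5)$, $(0,1,3)$&$11,9,15,1,2$\\
\midrule
3C&$01|23$&$(2,0,2)$&$(2,3,5)$&$(2,2,4)$, $(2,3,2M+5)$&$6,12,5,1,11,0,4$\\
3E&$01|23$&$(0,-2,3)$&$(0,-1,4)$&$(0,0,4)$, $(0,-1,2M+4)$&$8,14,5,11,12,4,7$\\
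\bottomrule
\end{tabular}
\medskip
\caption{Eight lines for $c$ and two for $c'$. Points are written as $(p_1,p_2,p_3)$, with $p_0=0$.}\label{tab:ex}
\end{table}

We show that these lines survive small changes of the coefficients. Near a listed line, having the same cells amounts to strict inequalities and the following linear equations in $(u,t)$. There are $\dim\sigma(u)+\dim\sigma(v)$ ties at the vertices, one of which is redundant if the bounded edge has no edge-dot. In addition, for each edge-dot on a ray, the far pair must be tied at the vertex of that ray.

For 3A, \dots, 3H this gives four equations in four unknowns. For 3I and 3J we fix $t$ and get three equations in $u$, since the two far pairs of 3J coincide. The solution is locally unique, because the determination of the vertices in the proof of Theorem \ref{theo:main} used only the listed cells. So each system is invertible, and it has a nearby solution for all nearby coefficients.
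\end{proof}

\section{Final remarks}

The hyperplanes removed in Lemma \ref{lem:forest} do not depend on the triangulation, and they can be chosen rational. Hence Theorem \ref{theo:main} holds for every smooth tropical cubic surface whose coefficients are linearly independent over $\mathbb{Q}$.

We have not reproved the lists given in \cite{PV} for other degrees. Lemmas \ref{lem:local}--\ref{lem:one} hold in any degree $d$, with total weight $d$. The assumption $d=3$ first matters in Lemma \ref{lem:rule}, where it leaves only one possible cycle. Extending the method therefore begins with the following question.

\begin{question}
On a general smooth tropical surface of degree $d\geq4$, which cycles can be formed by the far pairs of the dots seen by a vertex of a line?
\end{question}

\end{document}
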